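\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}

\title[Hyperbolic actions of $F_n$ via commuting loxodromics]{Hyperbolic actions of Thompson's groups $F_n$\\ via commuting loxodromics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Balasubramanya, Fournier-Facio and Zaremsky describing the global structure of the poset of hyperbolic structures on $F_n$, for all $n\ge 2$. The argument takes place on the Gromov boundary and rests on the fact that commuting loxodromic isometries have the same fixed points. It needs no structure theory of $F_n$. It also identifies the two maximal non-elementary structures.
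\end{abstract}

\maketitle

\section*{Introduction}

The cobounded actions of a group $G$ on Gromov hyperbolic spaces, taken up to coarse equivalence, form a poset $\Hyp(G)$, introduced by Abbott, Balasubramanya and Osin \cite{ABO}. Its elements are called \emph{hyperbolic structures}, and each is elliptic, lineal, quasi-parabolic or of general type.

Fix $n\ge 2$. The group $F_n$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints, all in $\Z[1/n]$, and with slopes in $n^{\Z}$. Thompson's group $F$ is $F_2$. The slopes at the endpoints give characters $\chi_i(g)=\log_n g'(i)$ for $i=0,1$. We write $[\pm\chi_i]$ for the structure given by the action on $\R$ in which $g$ translates by $\chi_i(g)$. Our purpose is to reprove the following theorem of Balasubramanya, Fournier-Facio and Zaremsky \cite[Theorem A]{BFFZ}.

\begin{thmA}[Global structure]\label{thm:A}
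For every $n\ge 2$ the following hold in $\Hyp(F_n)$.
\begin{enumerate}
\item No structure is of general type.
\item The quasi-parabolic structures form a disjoint union $\X_0\sqcup\X_1$, where $\X_i$ consists of those whose Busemann pseudocharacter is a positive multiple of $\chi_i$. The posets $\X_0$ and $\X_1$ are non-empty and isomorphic, and no element of one is comparable to an element of the other.
\item The lineal structures are all oriented, and form an uncountable antichain. Every element of $\X_i$ dominates $[\pm\chi_i]$ and is incomparable to every other lineal structure.
\item There is exactly one elliptic structure, and it is the smallest element.
\end{enumerate}
\end{thmA}

When this theorem is restated in \cite[Section 4]{BFFZ}, it also asserts that the $\X_i$ are join semilattices. We recover this too, along with \cite[Theorem B]{BFFZ}. The trees $T_0$ and $T_1$ below are the Bass--Serre trees of the usual ascending HNN decompositions of $F_n$, recalled in Section~\ref{sec:groups}.

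\begin{thmA}[Largest elements and joins]\label{thm:B}
The poset $\X_i$ is a join semilattice whose largest element is represented by $T_i$. These two trees represent the only maximal elements of $\Hyp(F_n)$ that are neither elliptic nor lineal.
\end{thmA}

The only earlier proof of Theorem~\ref{thm:A} that we know is the original one. It splits $F_n$ as $F_n'\rtimes\Z^n$, and uses the theory of \cite{ABR}, together with Calegari's theorem on quasimorphisms \cite{calegari}, to translate actions into confining subsets of $F_n'$. Three separate bounded generation arguments then rule out the unwanted characters. Actions of general type are excluded by the Brin--Squier theorem \cite{BS}, and non-oriented lineal actions by quasicocycles and Brown's description of the quotients of $F_n$ \cite{brown}.

Our proof of Theorem~\ref{thm:A} uses none of these ingredients. It asks instead which of the subgroups $K_i=\ker\chi_i$ contain loxodromic elements. If both do, then conjugating their elements to have disjoint supports shows that $F_n$ fixes two points of the boundary. If $K_i$ does not, then $F_n$ still fixes a point, and the Busemann pseudocharacter factors through $F_n/K_i\cong\Z$. This one dichotomy excludes actions of general type, non-oriented lineal actions, and every character that is not a multiple of $\chi_0$ or $\chi_1$. The external input consists of Gromov's classification, the Busemann pseudocharacter, the Morse lemma and elementary Bass--Serre theory. For the joins in Theorem~\ref{thm:B} we also use a general hyperbolicity criterion from \cite{CCMT}. We do not revisit the results of \cite{BFFZ} on lamplike and non-lamplike structures inside $\X_i$.

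\medskip

The mechanism has precedents. For actions on trees, propagating an axis along commuting elements is the ``connected and dominating'' argument of Koban, McCammond and Meier \cite[Lemma 1.9]{KMM}. The analogue of Theorem~\ref{thm:A}(ii) for $\R$-trees follows from \cite[Theorem 8.1]{BNS} and \cite{browntrees}, as pointed out in \cite{BFFZ}. Commutation is used to exclude actions of general type of Thompson-like groups in \cite{genevois,NL}. Lemma~\ref{lem:commute}(ii) is a geometric counterpart of the observation in \cite{BFFZ} that confining subsets contain certain centralizers, and the last step of Proposition~\ref{prop:fixed} is close to \cite[Lemma 2.2]{GT}. Our contribution is to show that such elementary arguments suffice for the whole theorem.

\subsection*{Outline}
Section~\ref{sec:actions} collects standard facts about hyperbolic actions, and Section~\ref{sec:groups} the few properties of $F_n$ that we need. Theorem~\ref{thm:A} is proved in Section~\ref{sec:global} and Theorem~\ref{thm:B} in Section~\ref{sec:largest}. Section~\ref{sec:questions} comments on related groups.

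\section{Hyperbolic actions}\label{sec:actions}

Nothing in this section is new; see \cite[Section 3]{CCMT} and \cite[Sections 3 and 4]{ABO}.

\subsection{Fixed points on the boundary}

Let $G$ act on the left by isometries on a geodesic hyperbolic space $X$, not necessarily proper. Fix $o\in X$ and put $|g|=d(o,go)$. A subset of $G$ is \emph{bounded}, or \emph{$X$-bounded}, if $|\cdot|$ is bounded on it. We write $h^g=g^{-1}hg$. An element $g$ is \emph{loxodromic} if $(g^ko)_{k\in\Z}$ is a quasi-geodesic. It then fixes exactly two points of $\partial X$, namely $g^{\pm}=\lim_{k\to\infty}g^{\pm k}o$. The limit set $\Lambda(G)\subseteq\partial X$ is the set of accumulation points of $Go$, and does not depend on $o$.

\begin{cit}[{\cite{gromov}, \cite[Proposition 3.1]{CCMT}}]\label{cit:gromov}
If $G$ has no loxodromic element, then the action is either
\begin{itemize}
\item \emph{elliptic}: $G$ is bounded; or
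\item \emph{parabolic}: $\Lambda(G)$ is one point, and $G$ fixes no other point of $\partial X$.
\end{itemize}
If $G$ has a loxodromic element $g$, then the action is one of the following:
\begin{itemize}
\item \emph{lineal}: $\Lambda(G)=\{g^+,g^-\}$;
\item \emph{quasi-parabolic}: $\Lambda(G)$ is infinite and $G$ fixes exactly one point of $\partial X$;
\item \emph{of general type}: $\Lambda(G)$ is infinite and $G$ fixes no point of $\partial X$.
\end{itemize}
\end{cit}

Cobounded actions are never parabolic \cite[Section 4]{ABO}. A lineal action is \emph{oriented} if $G$ fixes both limit points. If $G$ contains a loxodromic $g$ and fixes a point of $\partial X$, then this point is $g^+$ or $g^-$, so the action is oriented lineal or quasi-parabolic.

\begin{lemma}\label{lem:commute}
Let $g\in G$ be loxodromic.
\begin{enumerate}
\item If $h\in G$ and $\{h^{g^k}\mid k\ge0\}$ is bounded, then $h$ fixes $g^+$. In particular, an element commuting with $g$ fixes both $g^+$ and $g^-$, and commuting loxodromics have the same pair of fixed points.
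\item A subgroup that commutes with $g$ and contains no loxodromic is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $d(g^ko,hg^ko)=|h^{g^k}|$. A subgroup as in (ii) fixes two points of $\partial X$ by (i), so it is not parabolic.
\end{proof}

\subsection{Pseudocharacters}

A \emph{pseudocharacter} is a map $p\colon G\to\R$ such that $p(g^k)=kp(g)$ for all $k\in\Z$ and $|p(gh)-p(g)-p(h)|$ is bounded by a constant $D$. Suppose that $G$ fixes $\xi\in\partial X$, and let $x_j\to\xi$. The \emph{Busemann pseudocharacter} at $\xi$ is
\[
p(g)=\lim_{k\to\infty}\frac1k\,\limsup_{j\to\infty}\big(d(o,x_j)-d(g^ko,x_j)\big).
\]
The triangle inequality gives $|p(g)|\le|g|$.

\begin{cit}[{\cite[Section 4.1]{manning}, \cite[Section 3]{CCMT}}]\label{cit:busemann}
The map $p$ is a pseudocharacter. We have $p(g)\neq0$ if and only if $g$ is loxodromic, and in that case $p(g)>0$ if and only if $g^+=\xi$.
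\end{cit}

The next statement is the Morse lemma \cite[Theorem III.H.1.7]{BH} combined with the thinness of geodesic quadrilaterals.

\begin{cit}\label{cit:morse}
Given $X$ and $\lambda\ge1$, there is $M$ such that the following hold for $(\lambda,\lambda)$-quasi-geodesics $\alpha,\beta$ in $X$.
\begin{enumerate}
\item If they are lines with the same endpoints in $\partial X$, then every point of $\beta$ is within $M$ of $\alpha$.
\item If they are rays with the same endpoint in $\partial X$, then every point of $\beta$ at distance more than $d(\alpha(0),\beta(0))+M$ from $\beta(0)$ is within $M$ of $\alpha$.
\end{enumerate}
\end{cit}

\begin{lemma}\label{lem:lineal}
For an oriented lineal action, with Busemann pseudocharacter $p$ at either limit point, a subset of $G$ is bounded if and only if $p$ is bounded on it.
\end{lemma}

\begin{proof}
One direction follows from $|p(h)|\le|h|$. For the other, fix a loxodromic $g$. For any $h\in G$, the lines $(g^ko)_k$ and $(hg^ko)_k$ have the same quasi-geodesic constants and endpoints. So $h=g^kb$ for some $k$, where $|b|\le M$ and $M$ is independent of $h$. Then $|p(h)-kp(g)|\le M+D$. A bound on $|p(h)|$ therefore bounds $|k|$, and hence $|h|$.
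\end{proof}

\begin{lemma}\label{lem:proportional}
Let $p\ne0$ and $q$ be pseudocharacters. If $q$ is bounded on every set on which $p$ is bounded, then $q$ is a multiple of $p$. In particular, this holds if $p\colon G\to\Z$ is a homomorphism and $q$ vanishes on its kernel.
\end{lemma}

\begin{proof}
Fix $g$ with $p(g)\neq0$. Given $h\in G$, put $k_m=\lfloor mp(h)/p(g)\rfloor$ for $m\ge1$. Then $p$ is bounded on $\{h^mg^{-k_m}\}$, hence so is $q$, and so $mq(h)-k_mq(g)$ is bounded. Dividing by $m$ and letting $m\to\infty$ gives $q(h)=q(g)p(h)/p(g)$. For the last claim, note that $q$ is bounded on each coset of $\ker p$.
\end{proof}

\subsection{The poset of hyperbolic structures}

Consider generating sets $S$ of $G$ with $\Cay(G,S)$ hyperbolic, and say that $S'$ \emph{dominates} $S$ if $S'$ is bounded in $\Cay(G,S)$. The poset associated to this preorder is $\Hyp(G)$. Every cobounded hyperbolic action is equivariantly quasi-isometric to such a Cayley graph, and so represents an element of $\Hyp(G)$ \cite[Lemma 3.11 and Proposition 3.12]{ABO}. Denoting structures by spaces that represent them, the order becomes
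\begin{equation}\label{eq:order}
X\preccurlyeq Y\quad\Longleftrightarrow\quad\text{every $Y$-bounded subset of $G$ is $X$-bounded.}
\end{equation}
When $X\preccurlyeq Y$ we have $|g|_X\le C|g|_Y+C$ for some constant $C$, so an element loxodromic on $X$ is loxodromic on $Y$. The type of an action depends only on the structure it represents.

A non-zero homomorphism $\rho\colon G\to\R$ defines a cobounded action on $\R$ by translations. We denote the resulting oriented lineal structure by $[\pm\rho]$. Its bounded sets are those on which $\rho$ is bounded.

\section{Brown--Higman--Thompson groups}\label{sec:groups}

As in \cite{BFFZ}, homeomorphisms act on $[0,1]$ on the right. For $t\in(0,1)$, let $F_n[0,t]$ and $F_n[t,1]$ be the subgroups of elements supported in $[0,t]$ and in $[t,1]$. They commute with each other, and $F_n[t,1]^h=F_n[t.h,1]$. The normal subgroup $K_i=\ker\chi_i$ consists of the elements that are the identity near $i$, so
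\[
K_0=\bigcup_t F_n[t,1],\qquad K_1=\bigcup_t F_n[0,t].
\]
Conjugation by $x\mapsto1-x$ is an automorphism of $F_n$ that exchanges $\chi_0$ and $\chi_1$. We call it the \emph{flip}.

\begin{lemma}\label{lem:dynamics}
\leavevmode
\begin{enumerate}
\item The map $(\chi_0,\chi_1)\colon F_n\to\Z^2$ is onto. In particular $F_n=K_0K_1$.
\item Every orbit in $(0,1)$ accumulates at $0$ and at $1$. Hence, for each $t\in(0,1)$, every element of $K_0$ has a conjugate in $F_n[t,1]$, and every element of $K_1$ has a conjugate in $F_n[0,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $u\in F_n$ by
\[
x.u=\min\Big\{nx,\ x+\big(1-\tfrac1n\big)^2,\ 1-\tfrac{1-x}{n}\Big\}.
\]
Its breakpoints are $(n-1)/n^2$ and $1/n$. It has no fixed point in $(0,1)$, which gives (ii). Let $v\in F_n$ be $u$ rescaled to $[0,1/n]$ and extended by the identity. The images of $u$ and $v$ in $\Z^2$ are $(1,-1)$ and $(1,0)$, which gives (i).
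\end{proof}

Now choose any $t\in(0,1)$ and $a\in F_n$ with $\chi_0(a)=1$ and $t.a^{-k}\to0$ as $k\to\infty$; for instance, $a=u$ will do. Put $B=F_n[t,1]$. Then
\begin{equation}\label{eq:hnn}
B^a\le B,\qquad K_0=\bigcup_{k\ge0}a^kBa^{-k},\qquad F_n=K_0\rtimes\langle a\rangle .
\end{equation}
Moreover $B^a\neq B$. Otherwise $B=K_0$ would be normal, so it would equal $F_n[t.h,1]$ for every $h$. It would then be trivial by Lemma~\ref{lem:dynamics}(ii), contradicting Lemma~\ref{lem:dynamics}(i).

Thus $F_n$ is a strictly ascending HNN-extension of $B$ with stable letter $a$. Its Bass--Serre tree $T_0$ has vertices $gB$ and edges $\{gB,gaB\}$ \cite{serre}. The action is vertex-transitive and fixes the end $\lim_{k\to\infty} a^kB$, and the valence is $1+[B:B^a]\ge3$. So the action is quasi-parabolic. By \eqref{eq:hnn}, each element of $K_0$ fixes a vertex. The neighbors of $gB$ are $gaB$ and the vertices $gba^{-1}B$ with $b\in B$, so $T_0$ represents the same structure as the generating set $B\cup\{a^{\pm1}\}$. Precomposing the action with the flip defines $T_1$.

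\section{Global structure of $\Hyp(F_n)$}\label{sec:global}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:fixed}
Let $F_n$ act on a hyperbolic space $X$ with a loxodromic element. Then $F_n$ fixes a point of $\partial X$. If both $K_0$ and $K_1$ contain loxodromics, then it fixes two points.
\end{proposition}

\begin{proof}
Suppose that $g_0\in K_0$ and $g_1\in K_1$ are loxodromic. By Lemma~\ref{lem:dynamics}(ii), after conjugating $g_1$ we may assume that they commute. They then have the same pair $P$ of fixed points, by Lemma~\ref{lem:commute}(i). Let $h\in K_0$. Both $g_0$ and $h$ lie in some $F_n[s,1]$, so some conjugate $g$ of $g_1$ commutes with both. Since $g$ commutes with $g_0$, we have $\{g^+,g^-\}=P$. Since $h$ commutes with $g$, it fixes both points of $P$. By symmetry the same holds for $h\in K_1$, and hence for all of $F_n=K_0K_1$.

Now suppose that some $K_i$ contains no loxodromic. If $K_i$ is unbounded, then $\Lambda(K_i)$ is a single point, which $F_n$ fixes because $K_i$ is normal. If $K_i$ is bounded, then so is the conjugacy class of any $h\in F_n$, because it lies in the coset $hK_i$. By Lemma~\ref{lem:commute}(i), $F_n$ then fixes $g^+$ for any loxodromic $g$.
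\end{proof}

\begin{proposition}\label{prop:qp}
Let $F_n$ act quasi-parabolically on $X$, with Busemann pseudocharacter $p$. There is exactly one $i\in\{0,1\}$ such that $K_i$ contains no loxodromic, and $p$ is a positive multiple of $\chi_i$. If $i=0$, then the subgroup $B=F_n[t,1]$ is bounded.
\end{proposition}

\begin{proof}
Only one boundary point $\xi$ is fixed, so by Proposition~\ref{prop:fixed} some $K_i$ contains no loxodromic. Using the flip, we may assume that $i=0$. Then $p$ vanishes on $K_0$, so $p=c\chi_0$ by Lemma~\ref{lem:proportional}, and $c\ne0$ because there are loxodromics. Hence the element $v\in K_1$, which has $\chi_0(v)=1$, is loxodromic. This shows that $i$ is unique. A conjugate of $v$ lies in $F_n[0,t]$ and so commutes with $B\le K_0$. Therefore $B$ is bounded, by Lemma~\ref{lem:commute}(ii).

It remains to find the sign of $c$. The element $a$ is loxodromic, since $p(a)=c$. For $h\in K_0$, \eqref{eq:hnn} gives $h^{a^k}\in B$ for all large $k$, so $h$ fixes $a^+$ by Lemma~\ref{lem:commute}(i). Thus $F_n=K_0\langle a\rangle$ fixes $a^+$. It follows that $a^+=\xi$, and so $c=p(a)>0$.
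\end{proof}

So the quasi-parabolic structures are partitioned into $\X_0$ and $\X_1$, and such a structure lies in $\X_i$ exactly when $K_i$ contains no loxodromic. By Proposition~\ref{prop:fixed}, every other non-elliptic structure is oriented lineal. We next determine which structures are comparable.

\begin{lemma}\label{lem:order}
Let $X\preccurlyeq Y$ be non-elliptic elements of $\Hyp(F_n)$.
\begin{enumerate}
\item If $Y$ is lineal, then $X=Y$.
\item If $Y\in\X_i$, then $X\in\X_i$ or $X=[\pm\chi_i]$.
\end{enumerate}
In particular, every structure dominating an element of $\X_i$ lies in $\X_i$.
\end{lemma}

\begin{proof}
Both actions fix a boundary point, so they have non-zero Busemann pseudocharacters $p_X$ and $p_Y$.

(i) For a subset of $F_n$, Lemma~\ref{lem:lineal} and \eqref{eq:order} give
\[
p_Y\text{ is bounded}\ \Longrightarrow\ Y\text{-bounded}\ \Longrightarrow\ X\text{-bounded}\ \Longrightarrow\ p_X\text{ is bounded}.
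\]
By Lemma~\ref{lem:proportional}, $p_X$ is a non-zero multiple of $p_Y$. So the four conditions are equivalent, and $X=Y$.

(ii) No element of $K_i$ is loxodromic on $Y$, so none is loxodromic on $X$. If $X$ is quasi-parabolic, then $X\in\X_i$. If $X$ is lineal, then $p_X$ is a non-zero multiple of $\chi_i$ by Lemma~\ref{lem:proportional}, and so $X=[\pm\chi_i]$ by Lemma~\ref{lem:lineal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Proposition~\ref{prop:fixed}.

For (ii), the partition comes from Proposition~\ref{prop:qp}, and $T_i\in\X_i$ by Section~\ref{sec:groups}. The flip induces an automorphism of $\Hyp(F_n)$ exchanging $\X_0$ and $\X_1$. Their incomparability follows from Lemma~\ref{lem:order}(ii).

For (iii), lineal structures are oriented by Proposition~\ref{prop:fixed}, and form an antichain by Lemma~\ref{lem:order}(i). The characters $\chi_0+s\chi_1$, for $s\in\R$, are pairwise non-proportional by Lemma~\ref{lem:dynamics}(i). By Lemma~\ref{lem:proportional} they give uncountably many distinct lineal structures. If $X\in\X_i$, then $|g|\ge|p(g)|=c|\chi_i(g)|$ for some $c>0$, so $[\pm\chi_i]\preccurlyeq X$. No other lineal structure is comparable to $X$, by Lemma~\ref{lem:order}.

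Finally, in an elliptic structure every subset of $F_n$ is bounded, so (iv) follows from \eqref{eq:order}.
\end{proof}

\section{Largest elements and joins}\label{sec:largest}

The largest element of $\X_0$ will be read off from Proposition~\ref{prop:qp}. To construct joins, we need a way to produce hyperbolic Cayley graphs.

\begin{cit}[{\cite[Proposition 4.6]{CCMT}}]\label{cit:ccmt}
Let $G=H\rtimes\langle a\rangle$ with $\langle a\rangle\cong\Z$, and let $Q\subseteq H$ be symmetric. Suppose that $Q^a\subseteq Q$, that every $h\in H$ has $h^{a^k}\in Q$ for some $k\ge0$, and that $(QQ)^{a^k}\subseteq Q$ for some $k\ge0$. Then $\Cay(G,Q\cup\{a^{\pm1}\})$ is hyperbolic.
\end{cit}

The next proof combines the contraction argument of \cite[Section 4]{CCMT} with the idea from \cite{BFFZ} of obtaining joins by intersection.

\begin{proposition}\label{prop:join}
Any $X,Y\in\X_0$ have a least upper bound in $\Hyp(F_n)$, and it lies in $\X_0$.
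\end{proposition}

\begin{proof}
First consider $X$, with Busemann pseudocharacter $c\chi_0$. Let $h\in K_0$ satisfy $|h|\le r$. The rays $(a^ko)_{k\ge0}$ and $(ha^ko)_{k\ge0}$ have the same quasi-geodesic constants and both converge to the fixed point $a^+$. By Citation~\ref{cit:morse}(ii), whenever $|a^k|>r+M$ there is $j$ with $|a^{-j}ha^k|\le M$. Applying $c\chi_0$ gives $c|k-j|\le M$, and therefore
\begin{equation}\label{eq:contract}
|h^{a^k}|\le C_X:=M+M|a|/c\qquad\text{for all $k$ large enough in terms of $r$.}
\end{equation}
Define $C_Y$ in the same way, and put
\[
Q=\big\{h\in K_0\ \big|\ |h^{a^k}|_X\le C_X\text{ and }|h^{a^k}|_Y\le C_Y\text{ for all }k\ge0\big\}.
\]
Call a set \emph{small} if it is both $X$-bounded and $Y$-bounded. The set $Q$ is small and symmetric, and $Q^a\subseteq Q$. By \eqref{eq:contract}, every small subset $E\subseteq K_0$ satisfies $E^{a^k}\subseteq Q$ for large $k$. This applies to singletons and to $QQ$, so by Citation~\ref{cit:ccmt} the set $Q\cup\{a^{\pm1}\}$ defines a hyperbolic structure $Z$.

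Every $Z$-bounded set is small, since the generating set is small. Conversely, let $E\subseteq F_n$ be small. Then $\chi_0$ is bounded on $E$, so $\{ga^{-\chi_0(g)}\mid g\in E\}$ is a small subset of $K_0$. It therefore lies in some $a^kQa^{-k}$, which shows that $E$ is $Z$-bounded. By \eqref{eq:order}, $Z$ is the least upper bound of $X$ and $Y$. It lies in $\X_0$ by Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Using the flip, we may assume that $i=0$. Joins exist by Proposition~\ref{prop:join}. If $X\in\X_0$, then $B\cup\{a^{\pm1}\}$ is $X$-bounded by Proposition~\ref{prop:qp}, so $X\preccurlyeq T_0$. Thus $T_0$ is the largest element of $\X_0$, whichever $t$ and $a$ were chosen. It is maximal in $\Hyp(F_n)$ by Lemma~\ref{lem:order}. By Theorem~\ref{thm:A}, every structure that is neither elliptic nor lineal lies in $\X_0$ or $\X_1$, and so is dominated by $T_0$ or $T_1$.
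\end{proof}

\section{Remarks and questions}\label{sec:questions}

\begin{remark}
We never needed to know that every pseudocharacter of $F_n$ is a homomorphism \cite{calegari}. Combined with Lemmas~\ref{lem:lineal} and~\ref{lem:proportional}, that fact shows that $\rho\mapsto[\pm\rho]$ identifies the lineal structures with the non-zero characters up to scaling.
\end{remark}

\begin{remark}
Let $F_n^{\pm}$ be the group generated by $F_n$ and $x\mapsto 1-x$. It has no quasi-parabolic action, as shown for cobounded actions in \cite[Section 5]{BFFZ}. Indeed, such an action would restrict to a quasi-parabolic action of $F_n$, so exactly one of $K_0$ and $K_1$ would contain a loxodromic. But these subgroups are conjugate in $F_n^{\pm}$.
\end{remark}

\begin{remark}
Apart from piecewise linearity, the only properties of $F_n$ that we used are Lemma~\ref{lem:dynamics} and the existence of the flip. These also hold for Cleary's group $F_\tau$ \cite{cleary}, which has slopes in $\tau^{\Z}$ and breakpoints in $\Z[\tau]$, where $\tau=(\sqrt5-1)/2$. One takes logarithms to base $\tau^{-1}$, lets $u$ map $[0,\tau^2]$ and $[\tau^2,1]$ affinely onto $[0,\tau]$ and $[\tau,1]$, and lets $v$ be $u$ rescaled to $[0,\tau]$. So Theorems~\ref{thm:A} and~\ref{thm:B} hold for $F_\tau$ with the same proofs. This gives the global structure of one of the posets asked about in \cite[Section 11]{BFFZ}.
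\end{remark}

\begin{question}
Are the posets $\X_0$ associated to $F$ and to $F_\tau$ isomorphic?
\end{question}

\end{document}
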